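\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}

\title[Sharp decay rates for CH and DP]{Sharp decay rates in the zero-speed region for the Camassa-Holm and Degasperis-Procesi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alejo, Cortez, Kwak and Mu\~noz proved that solutions of the Camassa-Holm (CH) and Degasperis-Procesi (DP) equations that stay bounded in $L^1$ tend to zero, with no rate, in the region $|x|\le t^{1/2}/\log t$. We show that every global finite energy solution of either equation satisfies $|u(t,x)|\le |x|/t+C\ve(t)$ on the whole line, where $\ve(t)\to0$ is explicit in terms of the tail of the initial datum. The coefficient of $|x|/t$ is optimal, and no $L^1$ bound, sign condition or smallness is assumed. We deduce quantitative $H^1$ decay in every region $|x|=o(t)$. For DP, and for CH under McKean's condition, the resulting exponents are optimal in weighted classes of data.
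\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
We study real-valued solutions of
\begin{equation}\label{eq}
\partial_tu+\partial_x\Big(\frac12u^2+P\Big)=0,\qquad P:=\frac12e^{-|x|}*\Big(\frac b2u^2+\frac{3-b}2u_x^2\Big),\qquad u(0)=u_0,
\end{equation}
for $t\ge0$ and $x\in\R$. The value $b=2$ gives the Camassa-Holm equation (CH) \cite{CH}, and $b=3$ the Degasperis-Procesi equation (DP), see \cite{DHH}. Both are integrable, and both are invariant under the \emph{reflection} $u(t,x)\mapsto-u(t,-x)$. The \emph{momentum} is $m:=u-u_{xx}$.

\begin{defn}[Global finite energy solutions]
Let $u_0\in H^1(\R)$. For DP, a global finite energy solution is any distributional solution in $C([0,\infty),H^1)$. For CH, it is the conservative solution of Bressan and Constantin \cite{BC}, that is, the weak solution obeying the local energy identity
\begin{equation}\label{locen}
\partial_t(u^2+u_x^2)+\partial_x\big(u(u_x^2+2P)\big)=0.
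\end{equation}
\end{defn}

Wave breaking is therefore allowed for CH. This class contains the solutions treated in \cite{ACKM}, where \eqref{locen} is used in the form of Lemma 4.1.

\subsection{Peakons and local decay}
Both equations have the peakons $ce^{-|x-ct|}$, with arbitrarily small speeds $c\neq0$. So $|x|=o(t)$ is the largest region where decay can be expected. Alejo, Cortez, Kwak and Mu\~noz \cite[Theorem 1.2]{ACKM} proved that a solution in $C([0,\infty),H^1)\cap L^\infty_tL^1_x$ tends to zero on $|x|\le t^{1/2}/\log t$, in $H^1$ for CH and in $L^2$ for DP. They asked about the region $t^{1/2}\lesssim|x|\ll t$, the role of the $L^1$ bound, and $H^1$ decay for DP. Without the $L^1$ bound, Hong \cite{Hong} obtained decay along a sequence of times on $|x|\le t^{2/3}/\log t$, for solutions bounded in $H^1$ and $0<b<3$.

Eckhardt and Teschl \cite{ET} (see also \cite{E}) showed that CH solutions with decaying data split into a train of peakons, and Molinet \cite{Mo1,Mo2} proved asymptotic stability of CH and DP peakons for nonnegative momentum. None of these results gives a rate of decay in the region $|x|=o(t)$.

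We shall need McKean's condition on the momentum:
\begin{equation}\label{S}
m\le0\ \text{ on }(-\infty,x_0),\qquad m\ge0\ \text{ on }(x_0,\infty),\qquad\text{for some }x_0\in[-\infty,\infty].
\end{equation}
It characterizes the data whose solutions never break. This was shown by McKean \cite{McK} for CH with smooth data and integrable momentum, and by Luo, Ye and Yin \cite{LYY} for DP with data in $H^s$, $s>5/2$.

\subsection{Main results}
For $t\ge3$ define
\begin{equation}\label{eps}
\ve(t):=\inf_{r\ge\varrho(t)}\Big\{\frac rt+\omega(r)\Big\},
\end{equation}
where $\varrho$ and $\omega$ are taken from any line of the following table that applies to $u$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cl|c|c}
&&$\varrho(t)$&$\omega(r)$\\ \hline
(A)&DP; or CH with $u_0$ Lipschitz and satisfying \eqref{S}&$\log t$&$\sup_{|x|\ge r}|u_0|$\\
(B)&CH with $u\in L^\infty_tL^1_x$&$t^{1/2}$&$\|u_0\|_{H^1(|x|>r)}$\\
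(C)&CH&$t^{2/3}$&$\|u_0\|_{H^1(|x|>r)}$
\end{tabular}
\end{center}

Every global finite energy solution falls under (A) or (C), and $\ve(t)\to0$ in all cases. We write $x_\pm=\max\{\pm x,0\}$. Constants $C$ may depend on $u$, but not on $t$, $x$ or $R$.

\begin{thm}[Pointwise decay for CH and DP]\label{T1}
Let $u$ be a global finite energy solution of CH or DP. For all $t\ge3$ and $x\in\R$,
\begin{equation}\label{main}
-\frac{x_-}t-C\ve(t)\le u(t,x)\le\frac{x_+}t+C\ve(t).
\end{equation}
In case (A), also $|u_x(t,x)|\le|x|/t+C\ve(t)$ for almost every $x$.
\end{thm}

For CH, let $(c_j)$ be the real numbers $c\ne0$ for which $\psi''=\big(\frac14-\frac{m(0)}{2c}\big)\psi$ has a nonzero solution in $H^1(\R)$. They satisfy $2\sum c_j^2=\|u_0\|_{H^1}^2$.

\begin{thm}[Local energy decay]\label{T2}
Let $u$ be a global finite energy solution of CH or DP. Let $t\ge3$, $R>0$ and $a:=R/t+\ve(t)$.
\begin{enumerate}
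\item If $u\in L^\infty_tL^1_x$, then $\|u(t)\|_{H^1(-R,R)}^2\le Ca$.
\item For CH, $\|u(t)\|_{H^1(-R,R)}^2\le C\sum_j\min\{c_j^2,a^2\}$.
\item In case (A), with $\bar u_0:=|u_0|+e^{-|x|}$,
\[
\|u(t)\|_{H^1(-R,R)}^2\le C\!\int\!\min\{\bar u_0^2,a\bar u_0\},\qquad
\|u(t)\|_{W^{1,1}(-R,R)}\le C\!\int\!\min\{\bar u_0,a^{1-\frac1b}\bar u_0^{\frac1b}\}.
\]
\end{enumerate}
In particular, $\|u(t)\|_{H^1(|x|\le R(t))}\to0$ whenever $R(t)=o(t)$.
\end{thm}

\begin{rem}
Item (1) has the hypotheses of \cite[Theorem 1.2]{ACKM}. It supplies a rate and reaches the whole region $|x|=o(t)$. Items (2) and (3) dispense with the $L^1$ bound. The three questions recalled above are thereby answered.
\end{rem}

\begin{rem}
Assume (A) and $|u_0|\lesssim\langle x\rangle^{-\alpha}$, with $\alpha>\frac12$ and $\alpha\notin\{1,b\}$. Then
\begin{equation}\label{rates}
|u(t,x)|\le\frac{|x|}t+Ct^{-\frac\alpha{1+\alpha}},\qquad
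\|u(t)\|_{H^1(-R,R)}^2\le C\Big(\frac Rt+t^{-\frac\alpha{1+\alpha}}\Big)^{2-\frac1{\min\{\alpha,b\}}}.
\end{equation}
For $\alpha>1$, the second bound is the product of the $W^{1,1}$ and $W^{1,\infty}$ bounds. If $\alpha>b$, the $H^1$ norm on the interval of \cite{ACKM} is $O(t^{-3/8})$ for CH and $O(t^{-5/12})$ for DP. For exponentially decaying data, $|u|+|u_x|\le C(|x|+\log t)/t$.
\end{rem}

\begin{rem}
A peakon has $u(t,ct)=c$, so the coefficient of $x_\pm/t$ in \eqref{main} and the condition $R=o(t)$ are optimal. In Section \ref{sharp} we show that the exponents in \eqref{rates} are the best ones that hold uniformly over such a class of data. We do not claim that $\varrho$ is optimal in cases (B) and (C). Unlike \cite{ACKM}, we use integrability, and we prove nothing about the nonintegrable models considered there.
\end{rem}

The mechanism is as follows. Amplitude larger than $c$ forces the solutions of the spectral problem with parameter $c$ to oscillate, and their first zero travels at speed at least $u+c$. Such amplitudes are therefore expelled from the region $x<ct$, up to a delay caused by the negative part of $u$, which has to be estimated.

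\subsection*{Organization of this paper}
Section \ref{2} collects basic properties of the solutions. Section \ref{3} treats conservative CH solutions. Section \ref{4} shows that all DP solutions in our class satisfy \eqref{S}. Section \ref{5} gives estimates for multi-peakons, from which case (A) is deduced in Section \ref{6}.

\section{Preliminaries}\label{2}

\subsection{The virial potential}
For CH, $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$. For DP, conservation of $\int m\,(4-\partial_x^2)^{-1}u$ gives $\|u(t)\|_{L^2}\le2\|u_0\|_{L^2}$. In both cases the flux $F:=\frac12u^2+P\ge0$ is bounded in $L^1_x$. We use the $L^1$ virial identity of \cite{ACKM} through the potential
\[
V(t,x):=\int_0^xu_0-\int_0^tF(s,x)\,ds,\qquad V_x=u,\quad V_t=-F.
\]

\begin{lem}\label{LV}
One has $|V(t,x)|\le C(t^{1/3}+|x|^{1/2})$. If $u\in L^\infty_tL^1_x$, then $V$ is bounded.
\end{lem}

\begin{proof}
By Cauchy-Schwarz, $|V(t,x)-V(t,0)|\le C|x|^{1/2}$. Averaging $V(0,x)-V(t,x)$ over $0<x<\lambda$ gives $|V(t,0)|\le Ct/\lambda+C\lambda^{1/2}$, and we take $\lambda=t^{2/3}$. The second claim holds because $V(t,x)-V(0,x)\to0$ as $x\to-\infty$.
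\end{proof}

\subsection{Conservative CH solutions}
By \cite{BCZ}, there is exactly one H\"older continuous weak solution with $u(t)\in H^1$ that is Lipschitz in time with values in $L^2$ and satisfies \eqref{locen}. We use its Lagrangian description \cite{HR}. There are functions $y,U,h$ of $(t,\xi)$ such that $u(t,y)=U$, $y_\xi\ge0$, $h\ge0$, $y_\xi h=U_\xi^2$, and
\begin{equation}\label{lag}
y_t=U,\quad U_t=-Q,\quad P_\xi=Qy_\xi,\quad U_{\xi t}=\tfrac12h+(U^2-P)y_\xi,\quad h_t=2(U^2-P)U_\xi,
\end{equation}
where $P$ and $Q$ are the Lagrangian forms of $P$ and $P_x$. On bounded time intervals, $y-\xi$, $U$ and $P$ are bounded in $W^{1,\infty}$, $h$ is bounded in $L^1\cap L^\infty$, and $y_\xi+h$ is bounded away from zero. Moreover, $U,P\to0$ as $|\xi|\to\infty$.

We call $t$ \emph{regular} if $y_\xi(t,\cdot)>0$ a.e., in which case $h=u_x^2y_\xi$. The time $t=0$ and almost all other times are regular.

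\subsection{Characteristics for DP}

\begin{lem}\label{Lchar}
Let $u$ be a global finite energy solution of DP. Exactly one characteristic $\dot q=u(t,q)$ passes through each point, and $\ddot q=-P_x(t,q)$. If $|u|\le\eta$ between two characteristics $q_1<q_2$ during $[t-\tau,t+\tau]$, then at time $t$
\begin{equation}\label{slope}
|u(q_2)-u(q_1)|\le(2\eta+\tau^{-1})(q_2-q_1).
\end{equation}
Moreover, $|u|\le C$ and $|u_x|\le C+1/t$.
\end{lem}

\begin{proof}
Mollify at scale $\delta$. The commutator $u\,u^\delta_x-(uu_x)^\delta$ is bounded by $C\int_{|z-x|\le\delta}u_x^2\,dz$, which tends to zero uniformly on bounded time intervals. Hence $\ddot q=-P_x(t,q)$ along every characteristic. Since $P_{xx}=P-\frac32u^2$ is locally bounded, two characteristics that meet coincide.

The quotient $g=(\dot q_2-\dot q_1)/(q_2-q_1)$ is thus finite, and $\dot g\le-g^2+\frac32\eta^2$. Using $[t-\tau,t]$ we get $g(t)\le2\eta+1/\tau$, and using $[t,t+\tau]$ we get the lower bound. Finally, let $K=\sup_{s\le t}\|u(s)\|_\infty$. For $1\le s\le t$ we have $u_x\le2K+1$, so $\|u(s)\|_\infty^3\le3(2K+1)\|u(s)\|_2^2$. This bounds $K$ independently of $t$.
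\end{proof}

\section{Estimates for conservative Camassa-Holm solutions}\label{3}

In this section $b=2$ and $\|f\|_*^2:=\int(f_x^2+\frac14f^2)$.

\subsection{The Lax pair}
Let $c\neq0$ and $\ka=1/(2c)$. With $\chi=\psi_x-\ka u_x\psi$, the equation
\begin{equation}\label{spec}
\psi_{xx}=\big(\tfrac14-\ka m\big)\psi
\end{equation}
becomes a first order system with locally integrable coefficients. We write the Lax pair of \cite{CH} for $Y=(\psi,\chi)$ in Lagrangian variables. (The idea of including the energy in the spectral problem in order to cross breaking times is due to Eckhardt and Kostenko \cite{EK}.) It reads $Y_\xi=\mathbb AY$, $Y_t=\mathbb BY$, where
\[
\mathbb A=\begin{pmatrix}\ka U_\xi&y_\xi\\(\frac14-\ka U)y_\xi-\ka^2h&-\ka U_\xi\end{pmatrix},\qquad
\mathbb B=\begin{pmatrix}0&-c\\-\frac c4+\frac U2-\ka(U^2-P)&0\end{pmatrix}.
\]
At regular times the first equation is \eqref{spec}. By \eqref{lag}, $\mathbb A_t-\mathbb B_\xi+[\mathbb A,\mathbb B]=0$. Hence a solution of \eqref{spec} at $t=0$, evolved by $Y_t=\mathbb BY$, satisfies both equations at all times. Another direct computation with \eqref{lag} gives
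\begin{equation}\label{n}
n_t=\tfrac12\big((U-c)\psi^2\big)_\xi,\qquad n:=\big(\tfrac14\psi^2+\chi^2\big)y_\xi+2\ka\psi\chi U_\xi+\ka^2h\psi^2\ge0.
\end{equation}
At regular times, $n\,d\xi=(\psi_x^2+\frac14\psi^2)\,dx$.

\begin{prop}\label{PCH}
Assume (B) or (C). There is $C_1\ge1$ with the following property. If $T\ge3$ is regular, $r\ge\varrho(T)$ and $c>C_1(r/T+\omega(r))$, then
\begin{equation}\label{form}
\langle m(T),f^2\rangle\le2c\|f\|_*^2
\end{equation}
for all $f\in H^1$ with compact support in $(-\infty,cT-C_1r)$.
\end{prop}

\begin{proof}
It suffices to find a solution of \eqref{spec} at time $T$ that is positive on this half-line. Testing \eqref{spec} with $f^2/\psi$ then gives \eqref{form}.

\emph{Step 1. Choice of $\psi$.} Where $\psi>0$, the function $\sigma=\chi/\psi-\frac12$ solves
\begin{equation}\label{ric}
\sigma_x+\sigma=-\ka(u+u_x)-(\sigma+\ka u_x)^2.
\end{equation}
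For large $C_1$, the number $\ka\|u_0\|_{H^1(x<-r)}$ is small. The contraction principle gives a solution of \eqref{ric} at $t=0$ on $(-\infty,-r]$ that is small in $L^2\cap L^\infty$ and vanishes at $-\infty$. Set $\psi(0,x)=\exp\int_{-r}^x(\frac12+\sigma+\ka u_0')$ there, extend it to $\R$ by \eqref{spec}, and evolve it in time.

As $\xi\to-\infty$, $\mathbb B$ tends to a constant matrix with eigenvector $(1,\frac12)$ and eigenvalue $-c/2$. So, uniformly for $t\le T$, $Y$ decays exponentially and
\begin{equation}\label{left}
\psi(t,\xi)/\psi(0,\xi)\to e^{-ct/2},\qquad\sigma(t,\xi)\to0\qquad(\xi\to-\infty).
\end{equation}
If $\psi(T,\cdot)$ has no zero, we are done. Otherwise let $z=y(T,\xi_1)$ be its first zero.

\emph{Step 2. Lower bound for $\psi$.} Solve $\tau'(\xi)=y_\xi(\tau,\xi)/c$, $\tau(\xi_1)=T$, for $\xi\le\xi_1$. The right side is measurable in $\xi$ and Lipschitz in $\tau$. Along this curve,
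\[
\frac{d}{d\xi}y=(U+c)\tau',\qquad\frac d{d\xi}\psi=\ka U_\xi\psi.
\]
The first identity keeps $y$, hence $\xi$, bounded while $\tau\ge0$. So $\tau(\xi_0)=0$ for some $\xi_0$. By the second, $\psi$ vanishes on the curve, and therefore $y(0,\xi_0)>-r$. By \eqref{n}, $\int_{-\infty}^\xi n$ is nondecreasing along the curve. Consequently
\[
\mathcal N:=\int_{-\infty}^z\big(\psi_x^2+\tfrac14\psi^2\big)(T)\,dx\ge\int_{-\infty}^{-r}\big(\psi_x^2+\tfrac14\psi^2\big)(0)\,dx\ge\tfrac12\psi(0,-r)^2=\tfrac12.
\]
On the other hand, \eqref{spec} gives
\[
\mathcal N=\ka\int_{-\infty}^z(u\psi^2+2u_x\psi\psi_x)\le C\ka\,\mathcal N^{1/2}\sup_{x<z}\psi(T,x).
\]
Thus $\sup_{x<z}\psi\ge1/(C\ka)\ge e^{-C\ka}$. The function $e^{-\ka u}\psi$ has the continuous derivative $e^{-\ka u}\chi$. At a point $x_1$ where it is maximal on $(-\infty,z)$, we obtain
\begin{equation}\label{x1}
\sigma(T,x_1)=-\tfrac12,\qquad\log\psi(T,x_1)\ge-C\ka.
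\end{equation}

\emph{Step 3. Upper bound for $\psi$.} To the left of the first zero, put
\[
\Phi:=\log\psi+\sigma+\ka V-\tfrac12(x-ct).
\]
By \eqref{ric}, $\Phi_x=-(\sigma+\ka u_x)^2\le0$ at times $0$ and $T$. As $\xi\to-\infty$, the increments of $y$ and of $V(t,y)$ over $[0,T]$ tend to zero. With \eqref{left} this shows $\Phi(T,-\infty)=\Phi(0,-\infty)$. Hence $\Phi(T,x_1)\le\Phi(0,-\infty)\le\Phi(0,-r)+1$, and by \eqref{x1}
\begin{equation}\label{delay}
cT\le x_1+r+\frac{V(0,-r)-V(T,x_1)+C}c+C.
\end{equation}

We claim that $cT\le(x_1)_++C_2r$, with $C_2$ independent of $C_1$. In case (B), $V$ is bounded and $1/c\le T/r\le r$, which proves the claim. In case (C), $1/c\le r^{1/2}$ and $T\le r^{3/2}$. By Lemma \ref{LV}, the right side of \eqref{delay} is at most $x_1+C|x_1|^{1/2}/c+Cr$. If $x_1<0$, this is at most $C/c^2+Cr\le Cr$. If $0\le x_1\le cT$, then $x_1^{1/2}/c\le(T/c)^{1/2}\le r$. If $x_1>cT$, the claim is trivial. Taking $C_1\ge C_2$, we conclude that $z>x_1\ge cT-C_1r$.
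\end{proof}

\subsection{Proof of Theorem \ref{T1} in cases (B) and (C)}
Doubling $r$ in \eqref{eps} shows that $\ve(s)\le2\ve(t)$ for $t\le s\le2t$. Since $u$ is weakly continuous in $H^1$, it is enough to consider regular times, here and in the next subsection.

Let $r\ge\varrho(t)$, $c=x_+/t+(C_1+2)(r/t+\omega(r))$ and $f=(e^{-|\cdot-x|/2}-e^{-r/2})_+$. Then Proposition \ref{PCH} applies, $\|f\|_*\le1$, and $\|f^2-e^{-|\cdot-x|}\|_{H^1}\le Ce^{-r/4}$. Since $\langle m,e^{-|\cdot-x|}\rangle=2u(x)$, we get $u(t,x)\le c+Ce^{-r/4}\le c+Cr/t$. Minimizing in $r$ gives the upper bound in \eqref{main}. The lower bound follows by reflection.\qed

\subsection{Energy estimates}\label{enCH}
We prove items (1) and (2) of Theorem \ref{T2} in cases (B) and (C).

\begin{proof}[Proof of (1)]
Let $\lambda=at\ge\max\{R,1\}$, $\phi=(1+x^2/\lambda^2)^{-1}$ and $\mathcal J(s)=\int\phi\,(u^2+u_x^2)(s)$. Note that $\mathcal J\sim\int\phi P$. For $s\in[t,2t]$, \eqref{main} gives $|u\phi'|\le C\phi/t$, so $|\mathcal J'|\le C\mathcal J/t$ by \eqref{locen}. Since $V$ is bounded,
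\[
t\mathcal J(t)\le C\int_t^{2t}\mathcal J\le C\int\phi\,\big(V(t)-V(2t)\big)\,dx\le C\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
Let $K(t)$ be the self-adjoint operator on $(H^1,\|\cdot\|_*)$ with quadratic form $\frac12\langle m(t),f^2\rangle$. The reproducing kernel of this space is $e^{-|x-x'|/2}$, whence
\begin{equation}\label{HS}
\|K\|_{\rm HS}^2=\tfrac14\langle m,e^{-|\cdot|}*m\rangle=\tfrac12\|m\|_{H^{-1}}^2.
\end{equation}
A number $c\ne0$ is an eigenvalue exactly when \eqref{spec} has a nonzero $H^1$ solution, that is, when $Y_\xi=\mathbb AY$ has a nonzero solution in $L^2(d\xi)\cap L^\infty$. This property is independent of $t$ because $\mathbb B$ is bounded. These eigenvalues are simple, since Wronskians are constant. So the nonzero eigenvalues of $K(t)$ are the $c_j$.

Let $I=(-R-1,R+1)$, and let $K_I$ be the compression of $K(t)$ to $H_0^1(I)$. Proposition \ref{PCH} and its reflection give $\|K_I\|\le Ca$. The min-max principle, applied separately to positive and negative eigenvalues, yields
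\[
\|K_I\|_{\rm HS}^2\le C\sum_j\min\{c_j^2,a^2\}.
\]
Take $\zeta\in C_c^\infty(I)$ equal to $1$ on $[-R,R]$, with derivatives bounded uniformly in $R$. Multiplication by $\zeta$ is bounded from $H^1$ to $H_0^1(I)$. So \eqref{HS}, applied to $\zeta^2m$, gives $\|\zeta^2m\|_{H^{-1}}\le C\|K_I\|_{\rm HS}$. Finally,
\[
(1-\partial_x^2)(\zeta^2u)=\zeta^2m-2\big((\zeta^2)'u\big)_x+(\zeta^2)''u.
\]
The last two terms have $H^{-1}$ norm at most $C\sup_I|u|\le C\min\{a,\max|c_j|\}$.
\end{proof}

\section{The sign of the momentum in the Degasperis-Procesi case}\label{4}

\begin{prop}\label{PDP}
Let $u$ be a global finite energy solution of DP. Then $m(t)$ satisfies \eqref{S} in the sense of distributions for every $t\ge0$. Moreover, $|u(1,\cdot)|\le C\bar u_0$.
\end{prop}

For data in $H^s$, $s>5/2$, the first assertion is proved in \cite{LYY} by following intervals on which $m$ has a strict sign. Such intervals are not available here. The function $\hat A$ and the first identity in \eqref{DW} below appear in \cite{LYY}. Step 1 is in the spirit of the local breaking criteria of \cite{Br,LYY}.

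\subsection{Identities along characteristics}
Fix $t_0>0$ and label the characteristics by $q(t_0,\xi)=\xi$. In Steps 1--3 below, $t\ge t_0$. By Lemma \ref{Lchar}, $q(t,\cdot)$ is bi-Lipschitz, and $(q,q_t)$ is a $C^1$ function of $(\xi,u(t_0,\xi))$. Call a label \emph{good} if $u(t_0,\cdot)$ is differentiable there. Almost every label is good. With $D=\partial_t+u\partial_x$, at good labels we have $q_{\xi t}=u_xq_\xi$ and $Du_x=-u_x^2+\frac32u^2-P$. Set
\[
A=u+u_x,\qquad\hat A=\int_x^\infty e^{2(x-z)}A(z)\,dz,\qquad G=A-\hat A,\qquad\Gamma=e^{-2x}G,\qquad W=e^{-x}\hat A.
\]
The functions $A$, $\hat A$ and $G$ are bounded, and
\begin{equation}\label{space}
\Gamma_x=-e^{-2x}m,\qquad W_x=-e^x\Gamma,\qquad A=e^x(W-W_x).
\end{equation}
We have $DA=-u_x^2+\frac32u^2-P-P_x$ and $D\hat A=2u\hat A+\frac12u^2-P-P_x$. The latter holds because both sides are bounded and have the same image under $\partial_x-2$. Subtracting gives $DG=2uG-A^2$. Hence
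\begin{equation}\label{DG}
D\Gamma=-e^{-2x}A^2=-(e^x\Gamma+W)^2,
\end{equation}
and
\begin{equation}\label{DW}
DW=-\tfrac12e^xW^2-\tfrac32\int_x^\infty e^zW^2\,dz,\qquad\partial_tW_\xi=AWq_\xi.
\end{equation}
The second identity comes from $W_\xi=-e^{-q}Gq_\xi$. The first follows by integrating it from $+\infty$ and using \eqref{space}.

By reflection, $\tilde G=u-u_x-\int_{-\infty}^xe^{2(z-x)}(u-u_x)\,dz$ satisfies $D(e^{2x}\tilde G)\ge0$.

\subsection{Proof of Proposition \ref{PDP}}
\emph{Step 1. A separating label.} The conditions $G<0$ and $\tilde G>0$ each persist in time at a good label. We claim that they never hold together. If they did, then $|G|\gtrsim e^{2q}$ and $\tilde G\gtrsim e^{-2q}$ from then on. So $q$ would stay bounded, with $|G|\gtrsim1$ along it. But $\int_0^TP(t,0)\,dt\le CT^{1/3}$ by Lemma \ref{LV}. Hence $u(t_n+\cdot,\cdot)\to0$ in $L^2_{\rm loc}(\R^2)$ for some $t_n\to\infty$. The convergence is locally uniform because $u$ is Lipschitz. By \eqref{slope}, $u_x(t_n)$ and $G(t_n)$ also tend to zero locally uniformly, a contradiction.

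The Lipschitz function $v=G+\tilde G$ has $v_x=2(G-\tilde G)$, so the claim implies $v_x\ge-2|v|$. Thus $v$ stays positive to the right of any point where it is positive. Also, $\tilde G>0$ forces $v>0$, and $G<0$ forces $v<0$. So every good label at which $G$ ever becomes negative lies to the left of every good label at which $\tilde G$ ever becomes positive. We obtain $\xi_*\in[-\infty,\infty]$ such that, for all $t\ge t_0$,
\[
G\ge0\ \text{ for a.e. }\xi>\xi_*,\qquad\tilde G\le0\ \text{ for a.e. }\xi<\xi_*.
\]
By reflection and \eqref{space}, \eqref{S} at time $t_0$ will follow once we show that $\Gamma(t_0,\cdot)$ is nonincreasing on $(\xi_*,\infty)$.

\emph{Step 2. A family of Riccati equations.} For $\xi>\xi_*$, $W$ is nonnegative, nonincreasing in $\xi$, and at most $Ce^{-x}$. Therefore \eqref{DW} gives
\begin{equation}\label{Wexp}
-CW\le DW\le0.
\end{equation}
Let $\Omega=\{\xi>\xi_*:W(t_0,\xi)>0\}$. This is an interval, and $\Gamma(t_0,\cdot)=0$ a.e.\ to its right, so we only need to work on $\Omega$. There $W>0$ for all times, and $\Gamma(t)\ge\int_t^\infty W^2$ by \eqref{DG}. Hence $N:=1/\Gamma$ is locally bounded. For good $\xi$, it is a global solution of
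\begin{equation}\label{R}
\dot\nu=f_\xi(\nu)^2,\qquad f_\xi(\nu):=e^{q(t,\xi)}+W(t,\xi)\nu.
\end{equation}
By \eqref{space}, $(e^q)_\xi=N|W_\xi|$, so that
\begin{equation}\label{comp}
f_\xi(\nu)-f_\eta(\nu)=\int_\xi^\eta(\nu-N)\,|W_\zeta|\,d\zeta\qquad(\xi<\eta).
\end{equation}
It follows that $M=\operatorname{ess\,sup}_{(\xi,\eta)}N$ satisfies $\dot M\ge f_\eta(M)^2$. Indeed, the functions $N(\cdot,\zeta)$ are locally uniformly $C^{1,1}$ in time, and \eqref{comp} gives $f_\zeta(N(\zeta))\ge f_\eta(M)-C(M-N(\zeta))$ for $\xi<\zeta<\eta$.

By comparison, \eqref{R} has a positive global solution for every label in $\Omega$. All such solutions are bounded by $1/\int_t^\infty W^2$, so there is a largest one, which we denote by $\nu(t,\xi)$. It dominates every positive global supersolution, and $\nu\ge N$ a.e. By \eqref{comp} again, $\max\{\nu(\cdot,\xi),M\}$ is a supersolution at the label $\eta$. We conclude that \emph{$\nu(t,\cdot)$ is nondecreasing}.

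\emph{Step 3. $\nu=N$ almost everywhere.} Consider a good label at which $\nu(t_0,\cdot)$ is differentiable and $\Delta:=\nu-N>0$. Put $X=f_\xi(N)=e^qA/G>0$ and $\bar X=f_\xi(\nu)=X+W\Delta$. From \eqref{DW}, \eqref{R} and \eqref{comp},
\[
\partial_tW_\xi=-XW\,W_\xi,\qquad\partial_t\Delta=(X+\bar X)W\Delta,\qquad\partial_t\nu_\xi=2\bar X\big(W\nu_\xi-\Delta|W_\xi|\big).
\]
Consequently
\[
\partial_t\Big(\frac{\nu_\xi}{\Delta^2W_\xi^2}\Big)=-\frac{2\bar X}{\Delta|W_\xi|}\le-\frac{2W}{|W_\xi|}.
\]
Since $\nu_\xi\ge0$, the integral $\int_{t_0}^\infty W/|W_\xi|\,dt$ is finite. If such labels had positive measure, this integral would be bounded on a set $E\subset[\xi_1,\xi_2]\subset\Omega$ with $|E|>0$. However, Cauchy-Schwarz and \eqref{Wexp} give
\[
\int_E\frac W{|W_\xi|}\,d\xi\ge\frac{|E|^2}{\log\big(W(t,\xi_1)/W(t,\xi_2)\big)}\ge\frac{|E|^2}{C(1+t)},
\]
which is not integrable in time. So $N=\nu$ is nondecreasing, and \eqref{S} holds at time $t_0$. Letting $t_0\to0$ along a sequence for which $x_0$ converges in $[-\infty,\infty]$, we get \eqref{S} at $t=0$.

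\emph{Step 4. The bound at time $1$.} Cut $m(0)$ off smoothly near $x_0$, if $x_0$ is finite. This gives $u_0=u_1-u_2+O(e^{-|x|})$, where each $u_i$ is the convolution of $e^{-|x|}$ with a nonnegative measure and $\min\{u_1,u_2\}=O(e^{-|x|})$. Hence $\bar u_0\sim u_1+u_2+e^{-|x|}$, and $\bar u_0(z)\le Ce^{|x-z|}\bar u_0(x)$.

Now label the characteristics at time $0$. For $\delta>0$ let $K(t)=\sup_\xi|u(t,q(t,\xi))|/(\bar u_0(\xi)+\delta)$. Since $\int e^{-|z|}\min\{1,\beta e^{|z|}\}^2dz\le C\beta$, for $t\le1$ we have
\[
|Du|\le P\le CK(t)(\bar u_0(\xi)+\delta).
\]
Gronwall's lemma bounds $K(1)$ uniformly in $\delta$, which ends the proof.\qed

\section{Estimates for multi-peakons}\label{5}

\subsection{Setting}
Let $k=b-1\in\{1,2\}$. A multi-peakon is a solution $u=\sum p_je^{-|x-q_j|}$, with $q_1<\dots<q_N$ and
\[
\dot q_j=u(q_j),\qquad\dot p_j=kp_j(\mathsf L-\mathsf R)(q_j),
\]
where $\mathsf L(x)=\sum_{q_l<x}p_le^{q_l-x}$ and $\mathsf R(x)=\sum_{q_l>x}p_le^{x-q_l}$. Let $s(\ell)=(1-e^{-\ell})_+$. For two characteristics $x<x'$,
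\begin{equation}\label{gap}
\frac d{dt}\log s(x'-x)=\frac{u(x')-u(x)}{e^{x'-x}-1}=\mathsf R(x)-\mathsf L(x')+\sum_{x<q_l<x'}p_l\frac{s(q_l-x)-s(x'-q_l)}{s(x'-x)}.
\end{equation}
We assume that initially the negative peakons lie to the left of a point $x_0$ and the positive ones to its right. Then $\sum|p_j|$ is nonincreasing. So signs and order are preserved, and the solution is global for $t\ge0$.

Write $u=u^+-u^-$, where $u^+$ is the sum of the positive peakons. \emph{From now on, indices refer to positive peakons only, and constants are absolute.} For $J=\{j_1<\dots<j_n\}$, set
\[
\Pi_J=\prod_{i=1}^np_{j_i}\prod_{i=1}^{n-1}s(q_{j_{i+1}}-q_{j_i})^k,\qquad\Pi_J(x)=\Pi_J\,s(x-q_{j_n})^k,
\]
both being $1$ if $J=\emptyset$. For $\theta\ge0$ let
\[
S_n=\sum_{|J|=n}\Pi_J,\qquad\Psi_\theta(x)=\sum_J(-\theta)^{|J|}\Pi_J(x),\qquad g_j(x)=\frac1{p_j}\sum_{\min J=j}(-\theta)^{|J|-1}\Pi_J(x).
\]
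When $u^-=0$, the $S_n$ are the conserved quantities of \cite{BSS,LS}, and $\Psi_\theta$ is a normalized Jost solution. Related one-sided sums are used in \cite{CQ}. The definitions give
\begin{equation}\label{rec}
\begin{aligned}
\Psi_\theta(x)&=1-\theta\sum_lp_l\,s(x-q_l)^k\Psi_\theta(q_l)=1-\theta\sum_lp_lg_l(x),\\
g_j(x)&=s(x-q_j)^k-\theta\sum_{q_j<q_l<x}p_l\,s(q_l-q_j)^kg_l(x).
\end{aligned}
\end{equation}

\begin{lem}
For $n\ge1$, and for $x\notin\{q_l\}$ to the right of the negative peakons,
\begin{align}
\dot S_n&=-k\sum_{|J|=n}u^-(q_{\min J})\,\Pi_J,\label{dS}\\
D\Psi_\theta(x)&=k\sum_{q_l<x}p_le^{q_l-x}\big(\Psi_\theta(q_l)-\Psi_\theta(x)\big)+k\theta\sum_{q_j<x}p_jg_j(x)\big(u^-(q_j)-u^-(x)\big).\label{dPsi}
\end{align}
\end{lem}

\begin{proof}
By \eqref{gap}, $k^{-1}\frac d{dt}\log\Pi_J$ equals $\mathsf L(q_{\min J})-\mathsf R(q_{\max J})$ plus the last sum in \eqref{gap} for each gap of $J$. The negative peakons contribute $-u^-(q_{\min J})$. Every other term involves one positive peakon $l\notin J$, and we group these terms according to $J'=J\cup\{l\}$.

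Let $s_1,\dots,s_n$ be the values of $s$ on the gaps of $J'$. Let $X_i$ be $\Pi_{J'}$ with the factor $s_i^k$ replaced by $1-s_i$, and put $X_0=X_{n+1}=0$. For $k=1,2$ one has
\[
(s'+s''-s's'')^{k-1}(s'-s'')=(s')^k(1-s'')-(1-s')(s'')^k.
\]
So the term in which $l$ is the $i$-th element of $J'$ equals $X_i-X_{i-1}$. These terms sum to zero, which proves \eqref{dS}.

For $\Pi_J(x)$ there is one more gap, and $\mathsf R(q_{\max J})$ is replaced by $\mathsf L(x)=\sum_{q_l<x}p_le^{q_l-x}-u^-(x)$. Keep the term $-\mathsf L(x)\Pi_J(x)$ aside. The terms attached to $J'$ now telescope to $\Pi_{J'}e^{q_{\max J'}-x}$. Multiplying by $(-\theta)^n$ and summing gives \eqref{dPsi}.
\end{proof}

\subsection{A moving barrier}
Given $c>0$, we say that a point $z$ is \emph{$c$-free} if $\Psi_\theta(z)>0$ for all $\theta\in[0,1/c]$.

\begin{lem}\label{Lfree}
At any fixed time the following hold.
\begin{enumerate}
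\item If $z$ is $c$-free and $\theta\le1/c$, then $\Psi_\theta$ is positive and nonincreasing on $(-\infty,z]$, and $g_j(z)\ge0$.
\item There is $C_0$ such that $z$ is $c$-free whenever $c>C_0\sup_{x\le z}u^+(x)$. The same is true whenever $c>\sum p_l\,s(z-q_l)^k$.
\item If $z$ is $c$-free and $x<z$, then $u^+(x)\le c+4e^{-(z-x)/2}\|u^+\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The finitely many numbers $\Psi_\theta(q_j)$ and $g_j(z)$, $q_j<z$, are positive for $\theta=0$. As long as they are nonnegative, \eqref{rec} shows that $\Psi_\theta$ is nonincreasing on $(-\infty,z]$ and that $g_j(z)\ge s(z-q_j)^k\Psi_\theta(z)$. So, as $\theta$ increases, none of them vanishes before $\Psi_\theta(z)$ does.

For the other two items we use
\begin{equation}\label{diff}
\Psi_\theta(x)-\Psi_\theta(z)=\theta\sum_{q_l<z}p_l\big[s(z-q_l)^k-s(x-q_l)^k\big]\Psi_\theta(q_l),\qquad x<z.
\end{equation}
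The bracket lies between $0$ and $2\min\{1,e^{q_l-x}\}$.

(2) Let $\theta$ be the first root of $\Psi_\theta(z)$. By the argument for (1), $0\le\Psi_\theta\le1$ on $(-\infty,z]$, so \eqref{rec} gives $1\le\theta\sum p_l\,s(z-q_l)^k$. Next, take in \eqref{diff} the point $x=q_j<z$ that maximizes $e^{q_j/2}\Psi_\theta(q_j)$. This gives
\[
1\le2\theta\sum_{q_l<z}p_le^{-|q_l-q_j|/2}\le C_0\theta\sup_{x\le z}u^+.
\]
Under either hypothesis, therefore, $\theta>1/c$.

(3) Let $\theta=1/c$ and $d=z-x$. For $q_l\le x$, the bracket is at least $e^{q_l-x}(1-2e^{-d})_+$, and $\Psi_\theta(q_l)\ge\Psi_\theta(x)$. By \eqref{rec}, $\Psi_\theta$ is a concave function of $e^{-x}$ on $(-\infty,z]$. Hence $\Psi_\theta(q_l)\ge e^{x-q_l}s(z-q_l)\Psi_\theta(x)$ for $x<q_l<z$. Inserting these bounds in \eqref{diff},
\[
c\ge(1-3e^{-d/2})\sum_{q_l\le x+d/2}p_le^{-|x-q_l|}.
\]
The remaining peakons contribute at most $e^{-d/2}u^+(x+d/2)$ to $u^+(x)$.
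\end{proof}

\begin{lem}\label{Lbar}
Let $\dot z=u(t,z)+c$, with $z(0)$ to the right of the negative peakons. If $z(0)$ is $c$-free at time $0$, then $z(t)$ is $c$-free at every time $t\ge0$.
\end{lem}

\begin{proof}
The curve crosses each peakon at most once, from left to right. Suppose that $z(t)$ is $c$-free, and let $\theta\le1/c$. The last sum in \eqref{dPsi} is then nonnegative, by Lemma \ref{Lfree}(1) and because $u^-$ decreases to the right of the negative peakons. Computing $\partial_x\Psi_\theta$ from \eqref{rec}, we find between crossings
\[
\frac d{dt}\Psi_\theta(t,z)\ge k\sum_{q_l<z}p_le^{q_l-z}\Big[\big(1-c\theta\,s(z-q_l)^{k-1}\big)\Psi_\theta(q_l)-\Psi_\theta(z)\Big]\ge-kS_1(0)\,\Psi_\theta(t,z).
\]
So $\min_{\theta\le1/c}\Psi_\theta(t,z(t))$ cannot reach zero in finite time.
\end{proof}

\begin{prop}\label{Ppoint}
One has $\|u^+(t)\|_\infty\le C_0\|u^+(0)\|_\infty$. Let $\Lambda=1+\|u^+(0)\|_\infty$ and $t\ge2$. Then
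\begin{equation}\label{pb}
u^+(t,x)\le\frac{x_+}t+C\,\frac{\Lambda+|x_0|+\log t}t.
\end{equation}
If $u^-=0$, then for every $r\ge\log t$,
\begin{equation}\label{pa}
u(t,x)\le\frac{x_+}t+C\Big(\frac{\Lambda r}t+\sup_{z\le-r}u_0(z)\Big).
\end{equation}
\end{prop}

\begin{proof}
We combine Lemmas \ref{Lfree} and \ref{Lbar}. For the first bound take $c>C_0\|u^+(0)\|_\infty$ and let $z(0)\to+\infty$.

For \eqref{pa} take $z(0)=-r$ and $c=(x_++3r)/t+C_0\sup_{z\le-r}u_0$. Since $u\ge0$, we get $z(t)\ge x+2\log t$, and Lemma \ref{Lfree}(3) applies.

For \eqref{pb} take $z(0)=x_0+\delta$, where
\[
\delta=\frac1{2e\Lambda t},\qquad c=\frac{x_++|x_0|+\log(1/\delta)+2\log t}t.
\]
This point is $c$-free, because $\sum p_l\,s(z(0)-q_l)^k\le e\Lambda\delta<c$. Let $\zeta(t)$ be the characteristic issued from $x_0$. The function $e^xu$ is nondecreasing to the right of $\zeta$, so
\[
\frac d{dt}(e^z-e^\zeta)=ce^z+e^zu(z)-e^\zeta u(\zeta)\ge c\,(e^z-e^\zeta).
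\]
Thus $z(t)\ge x_0+\log\delta+ct\ge x+2\log t$, and we conclude as before.
\end{proof}

\subsection{Energy estimates}

\begin{prop}\label{Pen}
Write $u_0^+=u^+(0)$. If $u^+(t,\cdot)\le a$ on $[-R,R]$, then
\begin{align*}
\int_{-R}^R(u^+)^2(t)&\le Ca^2+C\int\min\{(u_0^+)^2,au_0^+\},\\
\int_{-R}^Ru^+(t)&\le Ca+C\int\min\{u_0^+,a^{1-\frac1b}(u_0^+)^{\frac1b}\}.
\end{align*}
\end{prop}

\begin{proof}
Let $\theta=1/a$, $\mathcal D=\sum_n\theta^nS_n$, $\mathcal I=\log\mathcal D$ and $\mathcal E=\theta S_1-\mathcal I$. Since $\sum_{\min J=j}\theta^{|J|}\Pi_J\le\theta p_j\mathcal D$, \eqref{dS} gives $\theta\dot S_1\le\dot{\mathcal I}\le0$. So \emph{both $\mathcal I$ and $\mathcal E$ are nonincreasing}.

Let $\mu_n=\theta\sum_{q_j\in[n,n+1)}p_j$. We claim that at every time
\begin{equation}\label{two}
\begin{gathered}
\sum_j\frac{\theta p_j}{1+2\theta u^+(q_j)}\le\mathcal I\le C\sum_n\min\{\mu_n,\mu_n^{1/b}\},\\
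C^{-1}\sum_n\min\{\mu_n,\mu_n^2\}\le\mathcal E\le\sum_j\theta p_j\min\{1,2\theta u^+(q_j)\}.
\end{gathered}
\end{equation}

To bound $\mathcal I$ from above, drop the factors $s^k\le1$ that link different unit intervals. By concavity of $\log s$, the product of the gap factors of $i\ge2$ points in a unit interval is at most $\gamma_i:=s(\frac1{i-1})^{k(i-1)}$. Therefore
\[
\mathcal I\le\sum_n\log H(\mu_n),\qquad H(\mu):=1+\mu+\sum_{i\ge2}\gamma_i\frac{\mu^i}{i!}.
\]
Now $\gamma_i<1$ and $\gamma_i\le C^i/i!^k$. Hence, for $\mu>0$, we have $H(\mu)<e^\mu$ and $H(\mu)\le\big(\sum_i(C\mu)^{i/b}/i!\big)^b$. It follows that $\log H(\mu)\le C\min\{\mu,\mu^{1/b}\}$ and $\mu-\log H(\mu)\ge C^{-1}\min\{\mu,\mu^2\}$. This proves the two bounds in \eqref{two} that involve $\mu_n$.

To bound $\mathcal I$ from below, let $\mathcal D_j$ be the part of $\mathcal D$ using only indices $\le j$. Write $\mathcal D_j-\mathcal D_{j-1}=\theta p_j\phi_j$. Then $\phi_j=1+\theta\sum_{l<j}p_l\,s(q_j-q_l)^k\phi_l$ is nondecreasing in $j$. Since $1-s(\ell)^k\le2e^{-\ell}$, we get $\mathcal D_j\le(1+2\theta u^+(q_j))\phi_j$. Thus
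\[
\log\frac{\mathcal D_j}{\mathcal D_{j-1}}\ge\frac{\mathcal D_j-\mathcal D_{j-1}}{\mathcal D_j}\ge\frac{\theta p_j}{1+2\theta u^+(q_j)},
\]
which gives the other two bounds.

On $[n,n+1]$ we have $\mu_n\le e\theta u^+$, and $u^+$ varies by a factor at most $e$. So \eqref{two} bounds $a^2\mathcal E(0)$ and $a\mathcal I(0)$ by constant multiples of the two integrals in the statement.

At time $t$, let $M_n$ be the sum of the $p_j$ with $q_j\in[n,n+1)\cap[-R,R]$. Then $M_n\le ea$, and \eqref{two} gives $\sum M_n^2\le Ca^2\mathcal E(t)$ and $\sum M_n\le3a\mathcal I(t)$. On $[-R,R]$,
\[
u^+(t,x)\le C\sum_nM_ne^{-|x-n|}+2ae^{|x|-R},
\]
and Young's inequality finishes the proof.
\end{proof}

\section{End of proof of Theorems \ref{T1} and \ref{T2}}\label{6}

\subsection{Case (A)}
Assume first that $u_0$ is Lipschitz and satisfies \eqref{S}. A primitive of $m(0)$ is then locally bounded and piecewise monotone, so $m(0)$ is a Radon measure. Its positive and negative parts give $u_0=u_0^+-u_0^-$, with $u_0^\pm\le C\bar u_0$ as in Step 4 of Section \ref{4}.

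Divide $\R$ into cells of length $1/n$, with $x_0$ as an endpoint if it is finite. An atom at $x_0$ is assigned to the side of its sign. Move the momentum of each cell contained in $[-n,n]$ to its midpoint, and discard the rest. We obtain multi-peakons $u_n$ as in Section \ref{5}, with $u_n^\pm(0)\le e\,u_0^\pm$ and $u_n(0)\to u_0$ locally uniformly.

Apply \eqref{pb} and its reflection if $x_0$ is finite, and \eqref{pa} or its reflection otherwise. Uniformly in $n$,
\[
u_n^\pm\le C,\qquad u_n^\pm(t,x)\le\frac{x_\pm}t+C\ve(t).
\]
Since $-u_n^-\le u_n\le u_n^+$ and $|\partial_xu_n|\le u_n^++u_n^-$, Theorem \ref{T1} holds for $u_n$. So does Theorem \ref{T2}(3), by Proposition \ref{Pen} with $C\min\{a,1\}$ in place of $a$. The additive terms there are absorbed because $\bar u_0\ge e^{-|x|}$. Letting $R\to\infty$ in that proposition also bounds $u_n$ in $L^\infty_tH^1_x$.

The $u_n$ are uniformly Lipschitz in $(t,x)$, and $\partial_xu_n(t)$ is bounded in $BV_{\rm loc}$. Along a subsequence, $u_n$ converges locally uniformly and $\partial_xu_n(t)$ converges in $L^2_{\rm loc}$ for each $t$. The limit is a Lipschitz solution with datum $u_0$ that obeys the same estimates. It coincides with $u$. For CH this is because it satisfies \eqref{locen}. For DP, the difference $d$ of the two solutions satisfies $|Dd|\le C\|d\|_\infty$ along the characteristics of $u$.

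For a general DP solution, $u(1)$ is Lipschitz, satisfies \eqref{S}, and is bounded by $C\bar u_0$, by Lemma \ref{Lchar} and Proposition \ref{PDP}. We apply the above from time $1$. Since $u$ and $u_x$ are bounded, only $|x|\le Ct$ matters in Theorem \ref{T1}, and there replacing $t-1$ by $t$ costs $O(1/t)$. This proves Theorem \ref{T1} and Theorem \ref{T2}(3).

In case (A), item (1) of Theorem \ref{T2} follows from item (3). Item (2) follows as in Section \ref{enCH}, since $\|K_I\|\le C\|u\|_{W^{1,\infty}(I)}\le Ca$. Finally, if $R=o(t)$ then $a\to0$, and the last assertion of Theorem \ref{T2} follows from (2) and (3) by dominated convergence.\qed

\subsection{Optimality}\label{sharp}
Consider the data with $m(0)\ge0$ and $u_0\le K\langle x\rangle^{-\alpha}$, for a fixed large $K$. The proof above gives \eqref{rates} with $C=C(K,\alpha)$. We show that neither exponent can be improved with a constant of this kind.

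The peakon with datum $r^{-\alpha}e^{-|x+r|}$, $r\ge1$, belongs to the class. It reaches the origin at time $t=r^{1+\alpha}$, with height $t^{-\alpha/(1+\alpha)}$. This settles the first exponent.

For the second, recall from \cite{BSS,LS} that a positive $N$-peakon separates, as $t\to\infty$, into peakons with speeds $c_1>\dots>c_N>0$. So $S_n$ is the $n$-th elementary symmetric function of the $c_j$, and
\[
\liminf_{t\to\infty}\|u(t)\|_{L^2(|x|\le at)}^2\ge\sum_{c_j<a}c_j^2.
\]

If $\alpha<b$, place amplitudes $N^{-\alpha}$ at $1,\dots,N$. By Proposition \ref{Ppoint}, all $c_j$ are smaller than $a:=CN^{-\alpha}$. Their sum is $N^{1-\alpha}$, so $\sum c_j^2\ge N^{1-2\alpha}\sim a^{2-1/\alpha}$.

If $\alpha>b$, place amplitudes $1/N$ at $j/N$, $1\le j\le N$, with $N$ a multiple of $4$. Then $c_1\cdots c_n\le S_n\le C^n/n!^b$, which shows that $c_{N/2}<a:=CN^{-b}$. Also $c_1\cdots c_N=S_N\ge C^{-N}N^{-bN}$. Together with the preceding bound for $n=3N/4$, this gives $c_{3N/4}\gtrsim N^{-b}$. Hence $\sum_{c_j<a}c_j^2\gtrsim N^{1-2b}\sim a^{2-1/b}$.

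\begin{thebibliography}{99}
\bibitem{ACKM} M. A. Alejo, M. F. Cortez, C. Kwak and C. Mu\~noz, \emph{On the dynamics of zero-speed solutions for Camassa-Holm type equations}, arXiv:1810.09594.
\bibitem{BSS} R. Beals, D. H. Sattinger and J. Szmigielski, \emph{Multipeakons and the classical moment problem}, Adv. Math. 154 (2000).
\bibitem{Br} L. Brandolese, \emph{Local-in-space criteria for blowup in shallow water and dispersive rod equations}, Comm. Math. Phys. 330 (2014).
\bibitem{BCZ} A. Bressan, G. Chen and Q. Zhang, \emph{Uniqueness of conservative solutions to the Camassa-Holm equation via characteristics}, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{BC} A. Bressan and A. Constantin, \emph{Global conservative solutions of the Camassa-Holm equation}, Arch. Ration. Mech. Anal. 183 (2007).
\bibitem{CH} R. Camassa and D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993).
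\bibitem{CQ} Y. Chen and Z. Qiao, \emph{Orbital stability of peakons for the $b$-family of equations}, arXiv:2612.21373.
\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, \emph{A new integrable equation with peakon solutions}, Theoret. and Math. Phys. 133 (2002).
\bibitem{E} J. Eckhardt, \emph{The inverse spectral transform for the conservative Camassa-Holm flow with decaying initial data}, Arch. Ration. Mech. Anal. 224 (2017).
\bibitem{EK} J. Eckhardt and A. Kostenko, \emph{An isospectral problem for global conservative multi-peakon solutions of the Camassa-Holm equation}, Comm. Math. Phys. 329 (2014).
\bibitem{ET} J. Eckhardt and G. Teschl, \emph{On the isospectral problem of the dispersionless Camassa-Holm equation}, Adv. Math. 235 (2013).
\bibitem{HR} H. Holden and X. Raynaud, \emph{Global conservative solutions of the Camassa-Holm equation: a Lagrangian point of view}, Comm. Partial Differential Equations 32 (2007).
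\bibitem{Hong} C. Hong, \emph{On local energy decay for solutions to the $b$-family of peakon equations}, arXiv:2408.07043.
\bibitem{LS} H. Lundmark and J. Szmigielski, \emph{Degasperis-Procesi peakons and the discrete cubic string}, Int. Math. Res. Pap. (2005).
\bibitem{LYY} Z. Luo, W. Ye and Z. Yin, \emph{A sharp criterion for finite-time blow-up and global existence in the Degasperis-Procesi equation}, arXiv:2611.39877.
\bibitem{McK} H. P. McKean, \emph{Breakdown of the Camassa-Holm equation}, Comm. Pure Appl. Math. 57 (2004).
\bibitem{Mo1} L. Molinet, \emph{A Liouville property with application to asymptotic stability for the Camassa-Holm equation}, Arch. Ration. Mech. Anal. 230 (2018).
\bibitem{Mo2} L. Molinet, \emph{A rigidity result for the Holm-Staley $b$-family of equations with application to the asymptotic stability of the Degasperis-Procesi peakon}, arXiv:1810.01775.
\end{thebibliography}

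\end{document}
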